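\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{multirow,float,framed}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\DeclareMathOperator{\dr}{drift}

\title{A Constant-Competitive Algorithm for Weighted Markov Paging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Markov paging asks for an eviction policy of small expected cost when page requests follow a known Markov chain. If all pages cost the same to fetch, a charging argument of Pabbaraju and Vakilian (ICALP 2025) shows that the dominating distribution algorithm is $2$-competitive against the optimal online algorithm $(\opt)$. If pages have arbitrary weights, the best polynomial-time guarantee we are aware of is $O(\log k)$ for a cache of size $k$, and it makes no use of the chain. We round a linear program with a weighted analogue of dominating distributions, and obtain a polynomial-time algorithm that is $O(1)$-competitive against $\opt$, for all weights and all Markov chains. We also show that the natural linear program for the problem has a gap of $\Omega(\log k)$, which our algorithm overcomes by strengthening the program.
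\end{abstract}

\section{Introduction}
\label{sec:intro}

Weighted paging is one of the basic problems of online computation. A cache holds at most $k$ out of $n$ pages, and each page $p$ has a weight $w_p>0$. Pages are requested one at a time. A requested page that is missing from the cache has to be fetched at a cost equal to its weight, and the algorithm decides which pages to evict to make room. The weights express that some pages are much more expensive to retrieve than others. They also make the problem equivalent to the $k$-server problem on a weighted star.

On worst-case request sequences, the problem is well understood. The best ratio against the offline optimum is $k$ for deterministic algorithms \citep{chrobak1991,young1994} and $\Theta(\log k)$ for randomized ones \citep{fiat1991,bansal2012}. The logarithmic lower bound holds even for independent, uniformly random requests, so knowing the request distribution does not remove it. When the distribution is known, the more informative benchmark is the best \textit{online} algorithm for that distribution, which we denote by $\opt$.

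This is the viewpoint of the Markov paging model of \citet{karlin1992}, in which locality of reference is captured by drawing the requests from a known Markov chain. Here $\opt$ solves a Markov decision process that has a state for every possible content of the cache, and the question is how well it can be approximated in polynomial time. For unit weights, \citet{karlin1992} obtained a constant factor. \citet{lund1999} then introduced the dominating distribution algorithm and proved a factor of $4$. \citet{pabbaraju2025} sharpened the underlying charging scheme to get a factor of $2$, and \citet{vakilian2026} showed that this analysis is tight.

All of these guarantees are for unit weights. For arbitrary weights, a constant factor is known when the requests are \textit{independent} \citep{dehghani2017,fairstein2024}, an assumption under which one request says nothing about the next. For Markov requests, one can ignore the weights and lose a factor of $2w_{\max}/w_{\min}$, or ignore the chain and lose a factor of $O(\log k)$. To our knowledge, it has been open whether a constant factor is achievable. Our main result shows that it is.

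\begin{theorem}
\label{thm:main}
There is a randomized algorithm for weighted Markov paging whose expected cost on $T$ requests is at most $2000$ times that of the optimal online algorithm, when both start with an empty cache. Its running time is polynomial in $n$, $T$, and the bit length of the weights and transition probabilities.
\end{theorem}

We have not tried to optimize the constant. The proof applies to any finite chain whose state is visible to the algorithm and determines the current request. It therefore also covers time-dependent chains, chains of any fixed order, and workloads that switch between observable modes. In Section~\ref{sec:long-run}, we deduce a guarantee on the long-run cost per request, for an algorithm that does not depend on $T$.

Our analysis shares some features with that of \citet{pabbaraju2025}. Theirs charges each eviction to a page that is absent from the cache of $\opt$, finds a recipient for the charge by counting, and erases all charges on a page once that page is requested. The algorithm need not know the recipient, because it evicts from a distribution that does well against every candidate. We round a linear program, and also bound the cost by charging. Instead of charging to the cache of $\opt$ on the \textit{same} request sequence, we charge to its average over all request sequences that lead to the \textit{same state} of the chain. These averages have a description of polynomial size, and they lead to a notion of dominating distribution that takes the weights into account.

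The simplest such description records the probability that each page is cached at each state. It gives a linear program, which we call the \textit{marginal relaxation}. Our second result shows that this description loses too much.

\begin{theorem}
\label{thm:gap}
For every $k=2^L+1$ with $L\ge1$, there is an instance with $\mathrm{poly}(k)$ states on which the expected cost of every algorithm is at least $L/8$ times the value of the marginal relaxation.
\end{theorem}

To get around this, we also record the \textit{rank} of each absent page in a list sorted by weight. Which pages belong on the list depends on the solution of the linear program itself, and we resolve this circularity with the ellipsoid method.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Weights & Requests & Reference & Ratio against $\opt$\\\hline
\multirow{2}{*}{Unit} & \multirow{2}{*}{Markov} & \citet{lund1999} & $4$\\
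 & & \citet{pabbaraju2025} & $2$\\\hline
Arbitrary & Independent & \citet{dehghani2017,fairstein2024} & $O(1)$\\\hline
\multirow{2}{*}{Arbitrary} & \multirow{2}{*}{Markov} & \citet{bansal2012} & $O(\log k)$\\
 & & This Work (Theorem~\ref{thm:main}) & $\boldsymbol{O(1)}$\\\hline
\end{tabular}
\caption{Polynomial-time guarantees against the optimal online algorithm.}
\end{table}

\subsection{Other Related Work}

\citet{coester2026} compute near-optimal online policies for metrical task systems with Markov requests. This includes weighted paging, but their running time is polynomial in the number of cache configurations, and hence exponential in $k$. Several other recent works keep the offline benchmark. \citet{kumar2026} give distribution-dependent ratios for unweighted paging with i.i.d.\ requests. \citet{chawla2026} obtain a constant ratio for weighted paging with i.i.d.\ requests, provided that each request comes with the time of the next request to the same page. On adversarial sequences, such predictions do not suffice for a constant ratio \citep{jiang2020,bansal2022}. \citet{kesselheim2026} obtain an $O(\log k)$ ratio under arbitrarily correlated requests by following the posterior of the offline optimum given the past. We condition in the opposite direction, since we average an online optimum over the possible pasts.

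We also use several established techniques. Rounding a linear program that bounds the online optimum is standard in stochastic matching \citep{papadimitriou2021}. Setting aside the large coordinates of a fractional solution, and generating constraints for the remaining demand within the ellipsoid method, is the knapsack-cover approach of \citet{carr2000}. Eviction probabilities that are inversely proportional to the weights go back to the Harmonic algorithm \citep{raghavan1994}, and ordering pages by weight class is part of the rounding of \citet{bansal2012}.

\section{Background and Setup}
\label{sec:background}

\subsection{Weighted Markov Paging}
\label{sec:model}

The pages are $[n]=\{1,\dots,n\}$, and $1\le k<n$. We call a page outside the cache a \textit{hole}. Every algorithm has at least $m:=n-k$ holes at all times.

Requests come from a \textit{source}. It consists of a finite set $V$ of states, a start state $o\notin V$, a page $g(v)$ for each $v\in V$, and transition probabilities $M_{u,v}$ for $u\in V\cup\{o\}$ and $v\in V$. From state $u$, the source moves to $v$ with probability $M_{u,v}$, and it halts with the remaining probability $1-\sum_vM_{u,v}$. We assume that it halts almost surely, and write $v_0=o,v_1,\dots,v_\tau$ for its run. Since $V$ is finite, $\E[\tau]<\infty$. A Markov chain on the pages that is run for $T$ steps is the source with $V=[n]\times[T]$ and $g(p,t)=p$. We prove Theorem~\ref{thm:main} for all sources, with a running time polynomial in the size of the input. All input numbers are rational.

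An online algorithm knows the source. At time $t$ it sees $v_t$, and must then bring its cache to a state that contains $g(v_t)$. Fetching $p$ costs $w_p$, and evictions are free. We write $\cost(\mcA)$ for the total cost of algorithm $\mcA$, and $\opt$ for an online algorithm that minimizes the expected cost. The cache is initially empty.\footnote{An initial cache $C_0$ can save $\opt$ at most $\sum_{p\in C_0}w_p$. By discarding $C_0$, our algorithm therefore keeps its guarantee up to the additive term $2000\sum_{p\in C_0}w_p$.}

Let $\pi(v)$ be the expected number of visits to $v$. Thus $\pi(o)=1$, and
\begin{align}
\label{eqn:pi}
\pi(v)=\sum_{u\in V\cup\{o\}}\pi(u)M_{u,v}\qquad\text{for all }v\in V.
\end{align}
We delete all unreachable states, and assume that $V$ remains nonempty. Then $\pi$ is positive, and can be computed in polynomial time by solving \eqref{eqn:pi}.

\subsection{Dominating Distributions and the Charging Scheme}
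\label{sec:dominating}

We recall the argument for unit weights. A distribution $\mu$ on the cache is \textit{dominating} if, for each cached page $q$, a page $p\sim\mu$ returns before $q$ with probability at most $1/2$. \citet{lund1999} proved that such a distribution always exists. \citet{pabbaraju2025} proved that an algorithm is $c$-competitive against $\opt$ whenever each cached page $q$ has probability at least $1/c$ of returning no later than the evicted page.

In their proof, an evicted page that is also a hole of $\opt$ pays for itself. Any other evicted page places a charge on a hole of $\opt$ that is still able to bear one. Such a hole exists because the two algorithms have equally many holes. Domination ensures that the charge is paid at least half of the time, whichever hole was chosen. Finally, a request clears every charge that the requested page gives or bears, which is what allows the accounting to lose nothing further.

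We do not invoke this result as a black box. Its steps have analogues in our proof for weighted pages: self-charging in Claim~\ref{claim:self}, counting and domination in Claim~\ref{claim:dominating}, and the accounting in Claim~\ref{claim:charging}.

\subsection{Profiles and Drift}
\label{sec:profiles}

We extend every function $f:V\to\mathbb{R}$ by setting $f(o)=0$. For $v\in V$, let
\begin{align*}
Rf(v)=\frac{1}{\pi(v)}\sum_{u\in V\cup\{o\}}\pi(u)M_{u,v}f(u).
\end{align*}
By \eqref{eqn:pi}, this is an average of $f$ over the states from which $v$ is entered. With $(x)_+=\max\{x,0\}$, we define
\begin{align*}
\dr(f)=\sum_{v\in V}\pi(v)\,\bigl(f(v)-Rf(v)\bigr)_+ .
\end{align*}

A bounded process $X_0=0,X_1,\dots,X_\tau$ is \textit{online} if each $X_t$ is determined by $v_0,\dots,v_t$ and by random coins that are independent of the source. Its \textit{profile} is the function
\begin{align*}
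x(v)=\frac{1}{\pi(v)}\,\E\left[\sum_{t=1}^{\tau}X_t\,\Ind[v_t=v]\right],
\end{align*}
which is its average value over the visits to $v$. In particular, a linear inequality that holds between some processes at every visit to $v$ also holds between their profiles at $v$. The Markov property enters the proof of Theorem~\ref{thm:main} through the next two claims.

\begin{claim}
\label{claim:profile}
If $x$ is the profile of an online process $X$, then for every $v\in V$,
\begin{align}
\label{eqn:increment}
\pi(v)\bigl(x(v)-Rx(v)\bigr)=\E\left[\sum_{t=1}^{\tau}(X_t-X_{t-1})\,\Ind[v_t=v]\right].
\end{align}
Consequently, $\dr(x)\le\E\bigl[\sum_{t=1}^\tau(X_t-X_{t-1})_+\bigr]$.
\end{claim}
\begin{proof}
Given the coins and a history that ends in $v_{t-1}=u$, the source moves to $v$ with probability $M_{u,v}$. Summing over $t$ and $u$, we get
\begin{align*}
\E\left[\sum_{t=1}^\tau X_{t-1}\Ind[v_t=v]\right]=\sum_u\pi(u)x(u)M_{u,v}=\pi(v)Rx(v),
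\end{align*}
which proves \eqref{eqn:increment}. For the second statement, take positive parts and sum over $v$.
\end{proof}

For $0\le a<b$, let $U(f,a,b)$ be the number of \textit{upcrossings} of $[a,b]$ by $f$ along the run. This is the largest $j$ for which there are times $0\le s_1<t_1<\dots<s_j<t_j\le\tau$ with $f(v_{s_i})\le a$ and $f(v_{t_i})\ge b$ for all $i$. The following is Doob's upcrossing argument with time reversed.

\begin{claim}
\label{claim:upcrossing}
For every $f:V\to\mathbb{R}$ and $0\le a<b$, we have $\E[U(f,a,b)]\le\dr(f)/(b-a)$.
\end{claim}
\begin{proof}
Set $J_{\tau+1}=0$. For $t=\tau,\dots,1$, set $J_t=1$ if $f(v_t)\ge b$, set $J_t=0$ if $f(v_t)\le a$, and set $J_t=J_{t+1}$ otherwise. Consider a maximal interval $[t',t'']\subseteq[1,\tau]$ on which $J_t=1$. Maximality gives $f(v_{t''})\ge b$ and $f(v_{t'-1})\le a$, where for $t'=1$ we use $f(o)=0$. Different upcrossings end in different such intervals. Therefore,
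\begin{align*}
(b-a)\,U(f,a,b)\le\sum_{t=1}^{\tau}J_t\,\bigl(f(v_t)-f(v_{t-1})\bigr).
\end{align*}
The variable $J_t$ is a function of the run from time $t$ onward. By the Markov property, its expectation given $v_0,\dots,v_t$ equals $\eta(v_t)$ for some $\eta:V\to[0,1]$. We apply \eqref{eqn:increment} to the process $f(v_t)$, whose profile is $f$. It shows that the right-hand side above has expectation
\begin{equation*}
\sum_{v\in V}\eta(v)\,\pi(v)\bigl(f(v)-Rf(v)\bigr)\le\dr(f).\qedhere
\end{equation*}
\end{proof}

Let $y^*_p$ be the profile of the indicator that $p$ is in the cache of $\opt$ after time $t$. This indicator increases only when $p$ is fetched, so Claim~\ref{claim:profile} gives
\begin{align}
\label{eqn:opt-drift}
\sum_{p}w_p\dr(y^*_p)\le\E[\cost(\opt)].
\end{align}
The \textit{marginal relaxation} minimizes $\sum_pw_p\dr(y_p)$ over functions $y_1,\dots,y_n:V\to[0,1]$, subject to $y_{g(v)}(v)=1$ and $\sum_py_p(v)\le k$ for all $v\in V$. By \eqref{eqn:opt-drift}, its value is at most $\E[\cost(\opt)]$.

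\section{Sources of Difficulty in the Weighted Setting}
\label{sec:difficulty}

Before defining the algorithm, we describe three difficulties that explain its form. The later proofs do not depend on this section.

\subsection{The Order of Future Requests Is Not Enough}

A dominating distribution depends only on the probabilities that one page returns before another. Suppose that the source follows a single path. Then $\opt$ is the offline optimum, and these probabilities reveal just the order of the next requests. However, \citet{jiang2020} showed that weighted paging has an $\Omega(\log k)$ lower bound even when the exact time of the next request to every page is known. We therefore need to extract more from the source, and will use profiles for this purpose.

\subsection{Rare Runs Can Hold Most of the Holes}

Suppose that a state requires $r$ heavy holes. The marginal relaxation is satisfied if $1\%$ of the runs reaching the state have $100r$ heavy holes and the other runs have none. A real algorithm has to pay again on those other runs. Section~\ref{sec:lb} repeats this effect at $\log k$ scales. Our remedy is to number the holes on each run, and to count only the first $r$ of them at a state that requires $r$.

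\subsection{Thresholds Are Crossed Too Often}

A page that is a hole with constant probability can be evicted on every run, at a cost bounded by Claim~\ref{claim:upcrossing}. It is thus natural to number only the remaining holes. But $y_p(v_t)$ may oscillate around a fixed threshold many times while having very little drift, and each oscillation would change the numbering. We use two thresholds, $2/3$ and $5/6$, and change the status of a page only when it crosses the whole interval between them.

\section{A Constant-competitive Algorithm}
\label{sec:algorithm}

\subsection{Certificates}

Fix a budget $B>0$. Let $Y_B$ be the set of tuples $y=(y_1,\dots,y_n)$ of functions $V\to[0,1]$ such that
\begin{align*}
y_{g(v)}(v)=1\ \text{ for all }v\in V,\qquad\text{and}\qquad\sum_pw_p\dr(y_p)\le B.
\end{align*}
Any $\hat y\in Y_B$ defines, at each state $v$, two nested sets of pages and a residual demand:
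\begin{align}
\label{eqn:sets}
D(v)=\{p:\hat y_p(v)\le 2/3\},\qquad F(v)=\{p:\hat y_p(v)\le 5/6\},\qquad r(v)=m-|D(v)|.
\end{align}
Given these, consider the following constraints on $y\in Y_B$ and on functions $z_{i,p}:V\to[0,1]$, for $i\in[m]$ and $p\in[n]$. One should think of $z_{i,p}(v)$ as the probability that $p$ is hole number $i$ at state $v$.
\begin{align}
\sum_{i,p}w_p\dr(z_{i,p})&\le 49B,\label{eqn:c1}\tag{C1}\\
\sum_pz_{i,p}(v)&\le1&&\text{for all }i,v,\label{eqn:c2}\tag{C2}\\
\sum_iz_{i,p}(v)&\le1-y_p(v)&&\text{for all }p,v,\label{eqn:c3}\tag{C3}\\
\sum_{i\le r(v)}\ \sum_{p\notin F(v)}z_{i,p}(v)&\ge r(v)-\sum_{p\in F(v)\setminus D(v)}\bigl(1-y_p(v)\bigr)&&\text{whenever }|F(v)|<m.\label{eqn:c4}\tag{C4}
\end{align}

\begin{definition}
Let $K_B(\hat y)$ be the set of $y\in Y_B$ for which some $z$ satisfies \eqref{eqn:c1}--\eqref{eqn:c4}, with $D,F,r$ defined by $\hat y$. A \textit{certificate with budget $B$} is a pair $(y,z)$ with $y\in Y_B$ that satisfies \eqref{eqn:c1}--\eqref{eqn:c4}, with $D,F,r$ defined by $y$ itself.
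\end{definition}

In this section we assume that a certificate is given. Section~\ref{sec:computing} shows how to find one.

\subsection{The Weighted Dominating Distribution Algorithm}

The algorithm $\mcA$ partitions its set $H$ of holes into a set $S$ of \textit{self-charged} holes and $m$ \textit{bins} $H_1,\dots,H_m$. Each bin holds at most three pages. The cache is $[n]\setminus H$. Initially $S=[n]$, and the bins are empty.

\begin{figure}[H]
\begin{framed}
\noindent When the source enters state $v$:
\begin{enumerate}
\item \label{step:clear} If $g(v)$ is in $S$ or in a bin, remove it from there.
\item \label{step:self} Put every page of $F(v)$ in $S$, taking it out of its bin if it has one.
\item \label{step:sample} If $|H|<m$, let $\mcE$ be the set of pairs $(i,p)$ with $i\le r(v)$, $|H_i|<3$ and $p\notin H$. Draw a pair from the distribution $\mu$ on $\mcE$ given by
\[\mu(i,p)\ \propto\ z_{i,p}(v)/w_p,\]
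and put $p$ in $H_i$.
\end{enumerate}
Evict the pages that joined $H$, and fetch $g(v)$ if it left $H$.
\end{framed}
\vspace{-4mm}
\caption{The algorithm $\mcA$ for a certificate $(y,z)$.}
\end{figure}

Claim~\ref{claim:dominating} below shows that $\mu$ is well defined. Step~\ref{step:clear} removes at most one hole, so a single draw in Step~\ref{step:sample} restores the invariant $|H|\ge m$. Since $y_{g(v)}(v)=1$, the page $g(v)$ is not in $F(v)$, and by \eqref{eqn:c3} it is never drawn. Hence $\mcA$ serves every request with at most $k$ cached pages.

\subsection{The Charging Scheme}

\begin{lemma}
\label{lem:rounding}
Given a certificate with budget $B$, the algorithm satisfies $\E[\cost(\mcA)]\le1782B$.
\end{lemma}

We prove the lemma through three claims. The first one bounds the cost of the self-charged holes. Here and below, the total weight of a collection of events counts $w_p$ once for each event that involves page $p$.

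\begin{claim}
\label{claim:self}
The removals from $S$ have expected total weight at most $6B$. The same holds for the insertions into $S$ at times $t\ge1$.
\end{claim}
\begin{proof}
A stay of $p$ in $S$ begins at time $0$, where $y_p(o)=0$, or at a state with $y_p\le5/6$. It can end only at a state with $y_p=1$. So $p$ is removed at most $U(y_p,5/6,1)$ times, and Claim~\ref{claim:upcrossing} bounds the expected total weight by $6\sum_pw_p\dr(y_p)\le6B$. Every page starts in $S$, so it is inserted no more often than it is removed.
\end{proof}

A page $p$ in bin $H_i$ places a charge on the pair $(i,p)$. At state $v$, we allow this pair to bear an average charge of $18z_{i,p}(v)$. The next claim is the weighted form of domination. However the existing charges are spread, at least half of the cost of a draw from $\mu$ falls on pairs that are within their allowance.

\begin{claim}
\label{claim:dominating}
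Whenever $|H|<m$ in Step~\ref{step:sample} at state $v$, the distribution $\mu$ is well defined. Moreover, for all nonnegative numbers $h_{i,p}$ with $\sum_ph_{i,p}\le3$ for every $i$,
\begin{align}
\label{eqn:dominating}
\E_{(i,p)\sim\mu}\Bigl[w_p\cdot\Ind\bigl[h_{i,p}\le18z_{i,p}(v)\bigr]\Bigr]\ \ge\ \frac12\,\E_{(i,p)\sim\mu}[w_p].
\end{align}
\end{claim}
\begin{proof}
We omit the argument $v$, and refer to $z_{i,p}$ as the mass of the pair $(i,p)$. Let $b=|F\setminus D|$. After Step~\ref{step:self} we have $F\subseteq S\subseteq H$. Hence $|F|<m$, and
\begin{align}
\label{eqn:few-holes}
0\le|H\setminus F|<m-|F|=r-b.
\end{align}
In particular, $r>0$. Each page outside $D$ has $1-y_p<1/3$. So by \eqref{eqn:c4}, the pairs with $i\le r$ and $p\notin F$ have total mass at least $r-b/3$. Such a pair can be missing from $\mcE$ for two reasons.

\medskip\noindent\underline{Case 1: $p$ is already a hole.}\\
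Then $p\in H\setminus F$. By \eqref{eqn:c3}, each such page accounts for mass at most $1-y_p<1/6$. By \eqref{eqn:few-holes}, we lose at most $(r-b)/6$ in total.

\medskip\noindent\underline{Case 2: bin $H_i$ is full.}\\
All pages in bins belong to $H\setminus F$, so at most $r/3$ bins are full. By \eqref{eqn:c2}, we lose at most $r/3$ in total.

\medskip
Thus the mass of $\mcE$ is
\begin{align*}
z(\mcE)\ge r-\frac b3-\frac{r-b}{6}-\frac r3\ge\frac r3>0,
\end{align*}
and $\mu$ is well defined. On the other hand, the pairs with $i\le r$ and $h_{i,p}>18z_{i,p}$ have total mass at most
\begin{align*}
\frac1{18}\sum_{i\le r}\sum_ph_{i,p}\le\frac r6\le\frac{z(\mcE)}2.
\end{align*}
Since $w_p\,\mu(i,p)$ is proportional to $z_{i,p}$ on $\mcE$, this proves \eqref{eqn:dominating}.
\end{proof}

We now define the actual charges. Let $h_{i,p}$ be the profile of the indicator that $p\in H_i$ after time $t$. Call the pair $(i,p)$ \textit{solvent} at $v$ if $h_{i,p}(v)\le18z_{i,p}(v)$. Solvency is a deterministic property of the triple $(i,p,v)$. It is used only in the analysis, and the algorithm does not compute it.

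\begin{claim}
\label{claim:charging}
Fix $i$ and $p$. The expected number of times that $p$ is put in $H_i$ at a state where $(i,p)$ is solvent is at most
\[18\dr(z_{i,p})+\E[\text{number of times that $p$ moves from $H_i$ to $S$}].\]
\end{claim}
\begin{proof}
Write $z=z_{i,p}$ and $h=h_{i,p}$. Let $a$ be the profile of the indicator that $p$ is put in $H_i$ at time $t$. Let $d$ be the profile of the indicator that $p$ moves from $H_i$ to $S$ at time $t$. Our potential is the unused allowance,
\[\phi(v)=\bigl(18z(v)-h(v)\bigr)_+ .\]
We claim that for every $v\in V$,
\begin{align}
\label{eqn:potential}
\phi(v)+a(v)\cdot\Ind[(i,p)\text{ is solvent at }v]\ \le\ R\phi(v)+18\bigl(z(v)-Rz(v)\bigr)_++d(v).
\end{align}
Note that the right-hand side is nonnegative.

\medskip\noindent\underline{Case 1: $g(v)=p$.}\\
The request clears both the charge and the allowance. Indeed, $z(v)=0$ by \eqref{eqn:c3}, and $h(v)=a(v)=0$ because $p$ is cached after every visit to $v$. The left-hand side is $0$.

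\medskip\noindent\underline{Case 2: $(i,p)$ is not solvent at $v$.}\\
Then $\phi(v)=0$, and the left-hand side is again $0$.

\medskip\noindent\underline{Case 3: $g(v)\ne p$ and $(i,p)$ is solvent at $v$.}\\
At a visit to $v$, the page $p$ can leave $H_i$ only by moving to $S$. So \eqref{eqn:increment} gives $h(v)=Rh(v)+a(v)-d(v)$, and
\begin{align*}
\phi(v)+a(v)&=18z(v)-Rh(v)+d(v)\\
&=R(18z-h)(v)+18\bigl(z(v)-Rz(v)\bigr)+d(v).
\end{align*}
Since $R$ is an average and $18z-h\le\phi$ everywhere, \eqref{eqn:potential} follows.

\medskip
Now multiply \eqref{eqn:potential} by $\pi(v)$ and sum over $v\in V$. The terms involving $\phi$ can be dropped, because $\phi\ge0$ and $\phi(o)=0$ imply
\begin{align*}
\sum_{v\in V}\pi(v)R\phi(v)=\sum_{u\in V}\pi(u)\phi(u)\sum_{v\in V}M_{u,v}\le\sum_{u\in V}\pi(u)\phi(u).
\end{align*}
The remaining inequality is the statement of the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
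Let $W$ be the expected total weight of the pages put in bins. Let $W_{\mathrm{sol}}$ be the part of $W$ that comes from pairs that are solvent at the state where they are drawn. A bin never holds more than three pages, so $\sum_ph_{i,p}(v)\le3$ for all $i$ and $v$. We may therefore apply \eqref{eqn:dominating} to each draw, conditioned on everything that precedes it, with the numbers $h_{i,p}(v_t)$. Summing over $t$ gives $W\le2W_{\mathrm{sol}}$. By Claim~\ref{claim:charging}, constraint \eqref{eqn:c1} and Claim~\ref{claim:self},
\begin{align*}
W_{\mathrm{sol}}\le18\cdot49B+6B=888B.
\end{align*}
Every page that $\mcA$ fetches has just been removed from $S$ or from a bin, and the bins start empty. Hence $\E[\cost(\mcA)]\le6B+W\le1782B$.
\end{proof}

\section{Computing a Certificate}
\label{sec:computing}

To obtain a certificate we need a point $y$ with $y\in K_B(y)$. This is not a linear condition, since the sets $D(v)$ and $F(v)$ change with $y$. We first show that all the polytopes $K_B(\hat y)$ have a point in common, namely the profile $y^*$ of $\opt$. This will be enough for the ellipsoid method.

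\subsection{Numbering the Holes of the Optimal Algorithm}

\begin{lemma}
\label{lem:common-point}
If $B\ge\E[\cost(\opt)]$, then $y^*\in Y_B$, and $y^*\in K_B(\hat y)$ for every $\hat y\in Y_B$.
\end{lemma}

The proof uses the following standard way of keeping an array grouped into blocks.

\begin{claim}
\label{claim:numbering}
Let $\Lambda$ be an initially empty set of pages that undergoes insertions and deletions. One can maintain online a bijective numbering of $\Lambda$ by $1,\dots,|\Lambda|$, such that the events in which a page receives a new number have total weight at most $7$ times that of the insertions.
\end{claim}
\begin{proof}
Say that $p$ has class $j\in\mathbb{Z}$ if $2^j\le w_p<2^{j+1}$. We give each class a block of consecutive numbers, with heavier classes first.

To insert a page $p$ of class $j$, open a vacancy at the end of the list. Go through the nonempty classes below $j$, from lightest to heaviest, and move the first page of each block into the current vacancy. The vacancy then lies directly after the pages of class at least $j$, and we put $p$ there. The pages that received a number have total weight at most $w_p+\sum_{j'<j}2^{j'+1}\le3w_p$.

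To delete a page $p$ of class $j$, vacate its position. Unless $p$ was last in its block, move the last page of that block into the vacancy. Then go through the nonempty classes below $j$, from heaviest to lightest, and move the last page of each block into the current vacancy. This brings the vacancy to the end of the list. The pages that moved have total weight at most $\sum_{j'\le j}2^{j'+1}\le4w_p$.

No page is deleted more often than it is inserted, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:common-point}]
Since $\opt$ serves every request, \eqref{eqn:opt-drift} shows that $y^*\in Y_B$. Fix $\hat y\in Y_B$, and let $D,F,r$ be as in \eqref{eqn:sets}. Let $G_t$ be the set of holes of $\opt$ after time $t$, so that $G_0=[n]$ and $|G_t|\ge m$. We exclude some pages from the numbering, namely those in the sets
\begin{align*}
N_0=[n],\qquad N_t=D(v_t)\cup\bigl(N_{t-1}\cap F(v_t)\bigr).
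\end{align*}
Note that $D(v_t)\subseteq N_t\subseteq F(v_t)$ for $t\ge1$. We number the set $\Lambda_t=G_t\setminus N_t$ using Claim~\ref{claim:numbering}, processing the changes within one time step in a fixed order. For $i\in[m]$, let $z_{i,p}$ be the profile of the indicator that $p$ has number $i$ after time $t$. This indicator is an online process. We verify the four constraints for $(y^*,z)$.

\medskip\noindent\underline{Constraint \eqref{eqn:c1}.}\\
A page enters $\Lambda_t$ only if $\opt$ evicts it or if it leaves $N_t$. As the cache starts empty, $\opt$ evicts each page no more often than it fetches it. So the evictions have expected total weight at most $B$. A stay of $p$ in $N_t$ begins where $\hat y_p\le2/3$ and ends where $\hat y_p>5/6$. So $p$ leaves $N_t$ at most $U(\hat y_p,2/3,5/6)$ times, and by Claim~\ref{claim:upcrossing} these events have expected total weight at most $6\sum_pw_p\dr(\hat y_p)\le6B$. Claims~\ref{claim:profile} and~\ref{claim:numbering} now give
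\[\sum_{i,p}w_p\dr(z_{i,p})\le7\,(B+6B)=49B.\]

\noindent\underline{Constraints \eqref{eqn:c2} and \eqref{eqn:c3}.}\\
At all times, each number belongs to at most one page. Each page has at most one number, and it has none if it is in the cache of $\opt$. Both inequalities pass to the profiles.

\medskip\noindent\underline{Constraint \eqref{eqn:c4}.}\\
Fix $v$ with $|F(v)|<m$, and write $D,F,r$ for $D(v),F(v),r(v)$. Then $1\le r\le m$. At a time $t$ with $v_t=v$, let $Z_t$ count the pages outside $F$ whose number is at most $r$. We claim that
\begin{align}
\label{eqn:pathwise}
Z_t\ge r-|G_t\cap(F\setminus D)|.
\end{align}
Suppose first that $|\Lambda_t|\ge r$. Then exactly $r$ pages have a number that is at most $r$. They all lie in $G_t\setminus D$, so those in $F$ lie in $G_t\cap(F\setminus D)$, and \eqref{eqn:pathwise} holds. Suppose instead that $|\Lambda_t|<r$. Then every page of $G_t\setminus F\subseteq\Lambda_t$ is counted by $Z_t$, and
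\[Z_t\ge|G_t\setminus F|\ge m-|D|-|G_t\cap(F\setminus D)|,\]
which is again \eqref{eqn:pathwise}. Over the visits to $v$, the indicator of $p\in G_t$ has average $1-y_p^*(v)$. Averaging \eqref{eqn:pathwise} over these visits thus gives \eqref{eqn:c4}.
\end{proof}

\subsection{Searching with the Ellipsoid Method}

We use the ellipsoid method in the following form, which does not require the polyhedron to be full-dimensional.

\begin{theorem}[Theorem 6.4.1 in \citet{gls1988}]
\label{thm:gls}
Let $K\subseteq\mathbb{R}^N$ be a polyhedron that can be described by rational inequalities, each of bit length at most $\varphi$. Suppose that an oracle, given a rational point, either confirms that the point is in $K$ or returns a hyperplane that strictly separates it from $K$. Then one can find a point of $K$, or conclude that $K$ is empty, in oracle-polynomial time in $N$ and $\varphi$.
\end{theorem}

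\begin{lemma}
\label{lem:compute}
There is a polynomial-time procedure that, given a rational $B>0$, either returns a certificate with budget $B$ or fails. It does not fail if $B\ge\E[\cost(\opt)]$.
\end{lemma}
\begin{proof}
Introduce an auxiliary variable in $[0,1]$ for each positive part in the definition of drift. Then $Y_B$ and each $K_B(\hat y)$ are coordinate projections of explicit polytopes of polynomial size. Their vertices therefore have polynomial bit length, and so they can be described by inequalities of polynomial bit length \citep[Lemma 6.2.4]{gls1988}. This bound is uniform in $\hat y$, which enters the constraints only through the sets $D(v)$ and $F(v)$. For the same reason, there are only finitely many distinct polytopes $K_B(\hat y)$. Hence Theorem~\ref{thm:gls} applies, with a polynomial $\varphi$, to
\begin{align*}
K=Y_B\cap\bigcap_{\hat y\in Y_B}K_B(\hat y).
\end{align*}

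We answer a query $y$ as follows. We first test by linear programming whether $y\in Y_B$, and if so, whether $y\in K_B(y)$. If both tests succeed, the second one provides a $z$ for which $(y,z)$ is a certificate. We then stop the whole computation and return it. If a test fails, Farkas' lemma gives an inequality of polynomial bit length that $y$ violates and that is valid for $Y_B$ or for $K_B(y)$, respectively. This inequality is valid for $K$, and we return it as the answer.

Every answer that we give is a correct answer of a separation oracle for $K$, so the computation takes polynomial time. If we never stop it early, it ends in one of two ways. It may output a point $y\in K\subseteq K_B(y)$, from which we obtain a certificate as above. Or it may conclude that $K$ is empty, and then we fail. By Lemma~\ref{lem:common-point}, the latter is impossible when $B\ge\E[\cost(\opt)]$.
\end{proof}

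\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first request is always a miss, and fetching the page anew on every request is a valid policy. Hence
\begin{align*}
0<B_0:=\sum_{v\in V}M_{o,v}\,w_{g(v)}\ \le\ \E[\cost(\opt)]\ \le\ \sum_{v\in V}\pi(v)\,w_{g(v)},
\end{align*}
and both bounds have polynomial bit length. Run the procedure of Lemma~\ref{lem:compute} with $B=1.1^jB_0$ for $j=0,1,2,\dots$ until it succeeds. This happens after polynomially many attempts, and with $B\le1.1\cdot\E[\cost(\opt)]$. We then run $\mcA$ on the resulting certificate. Each request takes polynomial time and at most one draw from an explicit rational distribution. By Lemma~\ref{lem:rounding},
\begin{equation*}
\E[\cost(\mcA)]\le1782\cdot1.1\cdot\E[\cost(\opt)]\le2000\cdot\E[\cost(\opt)].\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The domination property \eqref{eqn:dominating} costs a factor of $2$, just as it does for unit weights. Most of the remaining loss is the product of the allowance $18$ and the renumbering cost $49$. It would be interesting to bring the ratio close to the unweighted one. Our proof also relies on all pages having the same size, and we leave pages of different sizes open.
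\end{remark}

\section{Lower Bound for the Marginal Relaxation}
\label{sec:lb}

We now prove Theorem~\ref{thm:gap}. In the instance, a rare run evicts many heavy pages, and then merges repeatedly with runs that have evicted none. The relaxation shares the holes of the rare run among all the runs that join it, whereas an actual algorithm has to pay on each of them.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h=2^L$, so that $k=h+1$. There are $h$ heavy pages of weight $1$, and $h+1$ light pages of weight $1/h$. A \textit{sweep} requests each heavy page once. For $0\le i\le L$, let $d_i=h/2^i$. \textit{Stage $i$} consists of $h^2$ passes over the first $d_i+1$ light pages.

A \textit{round} begins at stage $i$ with probability $q_i$, where $q_0=2^{-L}$ and $q_i=2^{i-1-L}$ for $i\ge1$. It runs through stages $i,i+1,\dots,L$, and ends with a sweep. The source performs one initial sweep, followed by $h$ independent rounds. Its state records the current position in this description, but not the stage at which the round began. There are $\mathrm{poly}(k)$ states.

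\medskip\noindent\underline{The cost of any algorithm.}\\
Consider a round that begins at stage $i$. Suppose that all $d_i+1$ light pages of this stage are in the cache together, either at the start of the stage or during it. At that moment at most $h-d_i$ heavy pages are cached, so at least $d_i$ heavy pages are fetched before the round ends. If there is no such moment, then each of the $h^2$ passes contains a fetch, for a total cost of at least $h\ge d_i$. The expected cost of a round is therefore at least $\sum_iq_id_i=1+L/2$, and the total is at least $h(1+L/2)$.

\medskip\noindent\underline{A solution of the relaxation.}\\
In stage $i$, set $y_p=1$ for the light pages of the stage, $y_p=0$ for the other light pages, and $y_p=1-2^{-i}$ for the heavy pages. These values sum to $(d_i+1)+(h-d_i)=k$. In a sweep, set $y_p=0$ for the light pages, and $y_p=1$ for the heavy pages requested so far in the sweep. The other heavy pages get the value $0$ in the initial sweep, and $1-2^{-L}$ in later sweeps. This solution is feasible.

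The initial sweep contributes $h$ to the objective. Now consider a round. A heavy page has no drift in stage $0$, where its value is $0$. The first state of stage $i\ge1$ is entered with probability $q_i$ from the preceding sweep, and with the same probability $q_0+\dots+q_{i-1}=q_i$ from stage $i-1$. At this state, a heavy page has
\[Ry_p=\tfrac12\cdot1+\tfrac12\bigl(1-2^{-(i-1)}\bigr)=1-2^{-i}=y_p.\]
So heavy pages contribute only in the closing sweep, where they add $h\cdot2^{-L}=1$ in total. Light pages contribute only at the first state of a stage, for a total of $\sum_iq_i(d_i+1)/h\le2$. The value of the relaxation is thus at most $h+3h=4h$, and the ratio is at least $(1+L/2)/4\ge L/8$.
\end{proof}

\section{The Long-run Cost per Request}
\label{sec:long-run}

\citet{karlin1992} evaluate a policy by its cost per request on a chain that runs forever. Because Theorem~\ref{thm:main} was proved for all sources, including those with cycles, it extends to this objective. We write $\cost(\mcA,T)$ for the cost of the first $T$ requests.

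\begin{corollary}
\label{cor:long-run}
For every irreducible finite chain and every $\varepsilon>0$, there is an online algorithm $\mcA$ such that, for every online algorithm $\mcA'$,
\[\limsup_{T\to\infty}\frac{\E[\cost(\mcA,T)]}{T}\le2000\cdot\limsup_{T\to\infty}\frac{\E[\cost(\mcA',T)]}{T}+\varepsilon.\]
The preprocessing time of $\mcA$ and its time per request are polynomial in the input size and in $\log(1/\varepsilon)$.
\end{corollary}
\begin{proof}
Let $w_{\mathrm{tot}}=\sum_pw_p$, and let $\delta$ be the largest power of two that is at most $\min\{1,\varepsilon/(2000w_{\mathrm{tot}})\}$. Fix a state $v^*$. Each time the chain enters $v^*$, we start a new \textit{episode} with probability $\delta$, independently of everything else. Given the past, an episode is a run of the source that moves from $o$ to $v^*$, and in which all other transition probabilities into $v^*$ are multiplied by $1-\delta$. Let $\Gamma$ be the optimal expected cost for this source.

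At the start of each episode, $\mcA$ empties its cache and restarts the algorithm of Theorem~\ref{thm:main} for this source. Before the first episode, it simply fetches every requested page. By irreducibility, the expected wait until the next episode starts is $O(1)$ from any state, where $O(1)$ denotes a quantity independent of $T$. Let $n_T\le\delta T$ be the expected number of episodes that start by time $T$. Then
\[\E[\cost(\mcA,T)]\le2000\,\Gamma n_T+O(1).\]

Now modify $\mcA'$ so that after time $T$ it simply fetches every requested page. Completing the episode in progress at time $T$ then adds $O(1)$ to its expected cost. Conditioned on the past, $\mcA'$ acts on each episode as an online algorithm for the source above with some initial cache. Its expected cost on the episode is thus at least $\Gamma-w_{\mathrm{tot}}$, and
\[\E[\cost(\mcA',T)]\ge(\Gamma-w_{\mathrm{tot}})\,n_T-O(1).\]
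Combining the two bounds gives $\E[\cost(\mcA,T)]\le2000\cdot\E[\cost(\mcA',T)]+\varepsilon T+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bansal et~al.(2012)]{bansal2012}
N.~Bansal, N.~Buchbinder, and J.~Naor.
A primal-dual randomized algorithm for weighted paging.
\emph{Journal of the ACM}, 59(4), 2012.

\bibitem[Bansal et~al.(2022)]{bansal2022}
N.~Bansal, C.~Coester, R.~Kumar, M.~Purohit, and E.~Vee.
Learning-augmented weighted paging.
In \emph{SODA}, 2022.

\bibitem[Carr et~al.(2000)]{carr2000}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems.
In \emph{SODA}, 2000.

\bibitem[Chawla and Christou(2026)]{chawla2026}
S.~Chawla and D.~Christou.
Stochastic weighted caching with per-request predictions.
arXiv:2610.16045, 2026.

\bibitem[Chrobak et~al.(1991)]{chrobak1991}
M.~Chrobak, H.~Karloff, T.~Payne, and S.~Vishwanathan.
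New results on server problems.
\emph{SIAM Journal on Discrete Mathematics}, 4(2), 1991.

\bibitem[Coester and Tudose(2026)]{coester2026}
C.~Coester and A.~Tudose.
Markov metrical task systems.
arXiv:2611.37867, 2026.

\bibitem[Dehghani et~al.(2017)]{dehghani2017}
S.~Dehghani, S.~Ehsani, M.~Hajiaghayi, V.~Liaghat, and S.~Seddighin.
Stochastic $k$-server: How should Uber work?
In \emph{ICALP}, 2017.

\bibitem[Fairstein et~al.(2024)]{fairstein2024}
Y.~Fairstein, J.~Naor, and T.~Tsachor.
Distributional online weighted paging with limited horizon.
In \emph{APPROX/RANDOM}, 2024.

\bibitem[Fiat et~al.(1991)]{fiat1991}
A.~Fiat, R.~M. Karp, M.~Luby, L.~A. McGeoch, D.~D. Sleator, and N.~E. Young.
Competitive paging algorithms.
\emph{Journal of Algorithms}, 12(4), 1991.

\bibitem[Gr\"otschel et~al.(1988)]{gls1988}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
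Springer, 1988.

\bibitem[Jiang et~al.(2020)]{jiang2020}
Z.~Jiang, D.~Panigrahi, and K.~Sun.
Online algorithms for weighted paging with predictions.
In \emph{ICALP}, 2020.

\bibitem[Karlin et~al.(1992)]{karlin1992}
A.~R. Karlin, S.~J. Phillips, and P.~Raghavan.
Markov paging.
In \emph{FOCS}, 1992.

\bibitem[Kesselheim et~al.(2026)]{kesselheim2026}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
Online algorithms via minimax and posterior matching.
arXiv:2608.01616, 2026.

\bibitem[Kumar et~al.(2026)]{kumar2026}
R.~Kumar, R.~Levin, J.~Naor, and D.~Panigrahi.
Stochastic caching via subset entropy.
arXiv:2607.03947, 2026.

\bibitem[Lund et~al.(1999)]{lund1999}
C.~Lund, S.~Phillips, and N.~Reingold.
Paging against a distribution and IP networking.
\emph{Journal of Computer and System Sciences}, 58(1), 1999.

\bibitem[Pabbaraju and Vakilian(2025)]{pabbaraju2025}
C.~Pabbaraju and A.~Vakilian.
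New and improved bounds for Markov paging.
In \emph{ICALP}, 2025. arXiv:2502.05511.

\bibitem[Papadimitriou et~al.(2021)]{papadimitriou2021}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc.
Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
In \emph{EC}, 2021.

\bibitem[Raghavan and Snir(1994)]{raghavan1994}
P.~Raghavan and M.~Snir.
Memory versus randomization in on-line algorithms.
\emph{IBM Journal of Research and Development}, 38(6), 1994.

\bibitem[Vakilian(2026)]{vakilian2026}
A.~Vakilian.
Tight lower bounds for distributional paging.
arXiv:2610.40824, 2026.

\bibitem[Young(1994)]{young1994}
N.~E. Young.
The $k$-server dual and loose competitiveness for paging.
\emph{Algorithmica}, 11(6), 1994.

\end{thebibliography}

\end{document}
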